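\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}\newcommand{\NN}{\mathbb{N}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cW}{\mathcal{W}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\fkn}{\mathfrak{n}}\newcommand{\bm}{\mathbf{m}}
\newcommand{\dn}{{\downarrow}}\newcommand{\up}{{\uparrow}}
\newcommand{\adj}{\mathrm{adj}}\newcommand{\aux}{\mathrm{aux}}\newcommand{\coadj}{\mathrm{coadj}}
\newcommand{\rL}{\mathrm{L}}\newcommand{\rR}{\mathrm{R}}
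\newcommand{\lead}{\mathrm{in}}\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Superclasses and supercharacters of the pattern groups of interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg classified the superclasses and supercharacters of the pattern groups $U_\cP$ that come from two-sided ideals of the upper triangular matrices over $\FF_q$. We treat the one-sided ideals, or equivalently the pattern groups of all interval orders. We index their superclasses by explicit labeled diagrams, and show that the number of superclasses of each size and the number of supercharacters of each degree lie in $\NN[q-1]$. We determine exactly when the corresponding normal form classifies the supercharacters, in terms of a six-element poset. The resulting family contains the normal, row closed and column closed pattern groups. Finally, we show that no indexing set for the supercharacters of general interval orders can record both degree and norm: the joint counts encode the realization spaces of all point-line configurations.
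\end{abstract}

\section{Introduction}

Let $U_n$ be the group of unipotent upper triangular $n\times n$ matrices over $\FF_q$. Its irreducible characters have resisted classification, but Andr\'e \cite{An} and Yan \cite{Ya} found a coarser theory that can be described completely. Its superclasses and supercharacters are both indexed by $\FF_q$-labeled set partitions, and the unlabeled partition determines the size of the superclass and the degree and norm $\langle\chi,\chi\rangle$ of the supercharacter. Diaconis and Isaacs \cite{DI} extended the construction to algebra groups, and in particular to the pattern group $U_\cP=1+\fkn_\cP$ of any finite poset $\cP$.

Comparable indexing sets are known for only a few other posets. Thiem and Venkateswaran \cite{TV} treat the groups between $U_{n-1}$ and $U_n$. Marberg \cite{Ma} treats all normal pattern subgroups of $U_n$, which are those for which $\fkn_\cP$ is a two-sided ideal of the upper triangular matrices. Guo and Dipper \cite{GD1,GD2} classify the supercharacters of the groups obtained from $U_n$ by deleting entire columns or entire rows. Some restriction on $\cP$ is unavoidable. Halasi and P\'alfy \cite{HP} found pattern groups whose number of conjugacy classes is not a polynomial in $q$, and Andrews \cite{And} observed that the same then holds for their number of supercharacters.

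In each of the families just listed, $\fkn_\cP$ is at least a one-sided ideal. Up to renumbering, the posets with this property are exactly the \emph{interval orders}. This paper answers the question of how much of Marberg's classification holds for all of them. The superclass half holds in full. For every interval order we construct a bijection (Theorem \ref{classes})
\begin{equation}\label{intro}
\Bigl\{\text{Superclasses of $U_\cP$}\Bigr\}\quad\leftrightarrow\quad
\Bigl\{\text{$\FF_q$-labeled diagrams in $\cP$ with auxiliary data}\Bigr\}.
\end{equation}
The diagrams are defined by a local rule, they determine the sizes of the superclasses, and they reduce to set partitions when $U_\cP$ is normal. Interval orders also form the largest class of posets, closed under ordinal sum, in which superclass sizes are governed by rank conditions (Proposition \ref{sharp}).

The supercharacter half has a three-part answer.
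\begin{enumerate}
\item[(1)] The dual normal form, and Marberg's formula for the norm, hold if and only if $\cP$ is \emph{untangled}, which is a condition on the copies in $\cP$ of one six-element poset (Theorem \ref{normalform}). In that case there is a bijection like (\ref{intro}) that records degree and norm (Theorem \ref{characters}). All the posets in \cite{GD1,GD2,Ma,TV} are untangled.
\item[(2)] For every interval order, the number of supercharacters of each degree is a polynomial in $q-1$ with nonnegative integer coefficients (Theorem \ref{degrees}).
\item[(3)] The number of supercharacters with given degree \emph{and} norm need not be a polynomial in $q$. As $\cP$ ranges over interval orders, these numbers generate the number of realizations of every point-line configuration (Theorem \ref{universal}).
\end{enumerate}
Thus the full analogue of Marberg's theorems for one-sided ideals is false, and what fails is the norm. We note that (2) is an enumeration: when $\cP$ is not untangled, we do not exhibit a bijection that realizes it.

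Section \ref{prelim} recalls the supercharacter theory and proves a general lemma on orbits. Section \ref{intervals} introduces interval orders and diagrams. Sections \ref{sec-classes} and \ref{sec-characters} construct (\ref{intro}) and prove (1). Section \ref{sec-general} proves (2) and (3).

\section{Preliminaries}\label{prelim}

\subsection{Pattern Groups and Their Supercharacters}

A \emph{poset} on $[n]=\{1,\dots,n\}$ is a transitive set $\cP$ of positions $(i,j)$ with $i<j$. We write $i\prec j$ for $(i,j)\in\cP$, and put $\dn i=\{k:k\prec i\}$ and $\up i=\{k:i\prec k\}$. Let $\fkn_\cP$ be the algebra of matrices over $\FF_q$ supported on $\cP$, and let $U_\cP=1+\fkn_\cP$. We identify $\lambda\in\fkn_\cP^*$ with the matrix supported on $\cP$ that has entries $\lambda(e_{ij})$. The submatrix of $X$ with rows $I$ and columns $J$ is written $X[I,J]$.

The \emph{superclasses} of $U_\cP$ are the sets $1+U_\cP XU_\cP$ for $X\in\fkn_\cP$. Fix a nontrivial additive character $\theta$ of $\FF_q$. The \emph{supercharacters} are the characters
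\[
\chi^\lambda(1+X)=\frac{|U_\cP\lambda|}{|U_\cP\lambda U_\cP|}\sum_{\mu\in U_\cP\lambda U_\cP}\theta(\mu(X)),\qquad\lambda\in\fkn_\cP^*.
\]
By \cite{DI}, they correspond bijectively to the two-sided orbits in $\fkn_\cP^*$, and $\chi^\lambda$ has degree $|U_\cP\lambda|=|\lambda U_\cP|$ and norm $|U_\cP\lambda\cap\lambda U_\cP|$.

To handle both kinds of orbit at once, let $(A,V)$ be either $(\fkn_\cP,\fkn_\cP)$ or $(\fkn_\cP^T,\fkn_\cP^*)$. The algebra $A$ acts on both sides of $V$ by matrix multiplication, followed in the second case by deleting the entries outside $\cP$. The two-sided orbits are those of $1+A$. For $X\in V$ set
\[
T_X=AX+XA\qquad\text{and}\qquad H_X=AX\cap XA .
\]
Then $\chi^\lambda$ has degree $|A\lambda|=|\lambda A|$ and norm $|H_\lambda|$. Matrix multiplication gives the following descriptions.
\begin{itemize}
\item For $X\in\fkn_\cP$, a matrix lies in $AX$ if and only if each row $i$ lies in the row space of $X[\up i,[n]]$. It lies in $XA$ if and only if each column $j$ lies in the column space of $X[[n],\dn j]$. The rank of $X[I,J]$ is constant on orbits if $I$ is upward closed and $J$ is downward closed.
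\item For $\lambda\in\fkn_\cP^*$, a functional lies in $A\lambda$ if and only if each row $i$ lies in the row space of $\lambda[\dn i,\up i]$. It lies in $\lambda A$ if and only if each column $j$ lies in the column space of $\lambda[\dn j,\up j]$. The rank of $\lambda[I,J]$ is constant on orbits if $I$ is downward closed, $J$ is upward closed, and $I\times J\subset\cP$.
\end{itemize}

\subsection{Leading Positions}

Call a total order on the positions of $\cP$ \emph{compatible} if multiplying a matrix unit of $V$ by an element of $A$, on either side, gives a combination of later matrix units. The \emph{leading position} of a nonzero element of $V$ is that of its first nonzero entry. For a subspace $T$, let $\lead(T)$ be the set of leading positions of its elements, so that $|\lead(T)|=\dim T$. The next lemma adapts the standard procedure for finding orbit representatives of unipotent groups \cite{BH}.

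\begin{lemma}\label{orbits}
Fix a compatible order and let $X\in V$.
\begin{enumerate}
\item[(a)] The orbit of $X$ has $|T_X|$ elements, and $\lead(AX)$, $\lead(XA)$ and $\lead(T_X)$ are constant on it. Whether $p\in\lead(T_X)$ depends only on the entries of $X$ before $p$.
\item[(b)] Let $(Y_p)_{p\in\cP}$ be functions on $V$ such that each $Y_p$ differs from the $p$th entry by a function of earlier entries. Then $(Y_p)_{p\in\lead(T_X)}$ maps the orbit of $X$ bijectively onto $\FF_q^{\lead(T_X)}$.
\item[(c)] The following are equivalent: $\lead(H_X)=\lead(AX)\cap\lead(XA)$; $\dim H_X=|\lead(AX)\cap\lead(XA)|$; $\lead(T_X)=\lead(AX)\cup\lead(XA)$; exactly one element of the orbit vanishes on $\lead(AX)\cup\lead(XA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1+a)X=X(1+b)$ exactly when $(a,b)$ is in the kernel of $(a,b)\mapsto aX-Xb$. This map has image $T_X$, which gives the orbit size. For $g,h\in1+A$ we have $A(gXh)=(AX)h$, $(gXh)A=g(XA)$ and $T_{gXh}=gT_Xh$, and multiplication by $g$ or $h$ preserves leading positions. The entries of $aX+Xb$ up to $p$ involve only entries of $X$ before $p$. This proves (a).

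If $X'$ is in the orbit and $aX'+X'b$ has leading position $p$, then for $t\in\FF_q$
\[
(1+ta)X'(1-tb)^{-1}=X'+t(aX'+X'b)(1-tb)^{-1}.
\]
So we can give $Y_p$ any value without changing earlier entries. Doing this for each $p\in\lead(T_X)$ in turn shows that the map in (b) is onto, and it is bijective by (a).

For (c), use $\dim T_X+\dim H_X=\dim AX+\dim XA$ and the inclusions $\lead(H_X)\subset\lead(AX)\cap\lead(XA)$ and $\lead(AX)\cup\lead(XA)\subset\lead(T_X)$, together with (b).
\end{proof}

\section{Interval Orders and Diagrams}\label{intervals}

\subsection{Interval Orders}

A poset is an \emph{interval order} if there are real intervals $[a_i,b_i]$ with $i\prec j$ exactly when $b_i<a_j$. By Fishburn's theorem \cite{Fi}, each of the following conditions is equivalent to this: the sets $\dn i$ are totally ordered by inclusion; the sets $\up i$ are totally ordered by inclusion; $\cP$ has no induced subposet made of two disjoint, mutually incomparable two-element chains.

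For an interval order, let $<_\ell$ and $<_r$ be the total orders on $[n]$ that compare lexicographically the triples
\[
(|\dn i|,\,-|\up i|,\,i)\qquad\text{and}\qquad(-|\up i|,\,|\dn i|,\,i),
\]
respectively. Both extend $\prec$, and we have
\begin{gather}
i<_\ell j\ \Rightarrow\ \dn i\subset\dn j,\qquad\qquad i<_r j\ \Rightarrow\ \up i\supset\up j,\label{P1}\\
i<_\ell j\ \text{ and }\ j<_r i\quad\Rightarrow\quad\dn i\subsetneq\dn j\ \text{ and }\ \up i\subsetneq\up j.\label{P2}
\end{gather}
By (\ref{P1}), each $\up i$ is a final segment of $<_\ell$ and each $\dn j$ is an initial segment of $<_r$.

The algebra $\fkn_\cP$ is a left ideal of the upper triangular matrices if and only if each $\dn j$ is an initial segment of $[n]$. This forces $\cP$ to be an interval order, and it holds for any interval order once we renumber by $<_r$. The same is true of right ideals and $<_\ell$. For a two-sided ideal, both $<_\ell$ and $<_r$ are the usual order.

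\subsection{Diagrams and Cells}

The construction in this subsection is a form of Deodhar's decomposition \cite{De}, and our diagrams are close to the Go-diagrams of Kodama and Williams \cite{KW}. We prove the facts that we need directly.

Let $R$ and $C$ be finite sets of rows and columns, each with a total \emph{scanning order}. A \emph{corner} is a product $I\times J$ of initial segments of $R$ and $C$, and a \emph{board} $\cB$ is a union of corners. Give row $i$ the label $i$ and column $j$ the label $\bar j$. Fix a total order on the labels in which every row label precedes every column label. It need not be related to the scanning orders.

Given $S\subset\cB$, send each label along its row or column in the scanning direction. Two labels arrive at each position. They pass straight through unless the position is in $S$, in which case they change places. Call a position \emph{open} if the label arriving along the row is the smaller of the two, and \emph{free} otherwise. We call $S$ a \emph{diagram} if all positions of $S$ are open, and we write $\fr(S)$ for the number of free positions in $\cB$.

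Now let $X\in\FF_q^\cB$, extended by zero to $R\times C$. We perform Gaussian elimination while maintaining labeled vectors $\varepsilon_j\in\FF_q^C$, where the first nonzero coordinate of $\varepsilon_j$ is the $j$th. Initially $\varepsilon_j$ is a unit vector with label $\bar j$. The rows of $X$ are inserted in scanning order. Row $i$ starts as a vector $\xi$ with label $i$ and visits the columns in order. At column $j$ we do the following.
\begin{enumerate}
\item Record $Y_{ij}=\xi_j$, and replace $\xi$ by $\xi-(\xi_j/\varepsilon_{j,j})\,\varepsilon_j$.
\item If $Y_{ij}\ne0$ and $\xi$ has a smaller label than $\varepsilon_j$, replace $\varepsilon_j$ by the previous value of $\xi$ and exchange the two labels.
\end{enumerate}
The positions of $\cB$ at which an exchange occurs form a diagram $S$, and we say that $X$ lies in the \emph{cell} of $S$.

\begin{lemma}\label{cells}
\begin{enumerate}
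\item[]
\item[(a)] The difference $Y_{ij}-X_{ij}$ depends only on the other entries of $X$ in the smallest corner containing $(i,j)$, and vanishes when they do. Hence $X\mapsto Y$ permutes $\FF_q^\cB$. It takes the cell of $S$ onto the set of $Y$ that are nonzero on $S$ and zero at all other open positions, so the cell has $(q-1)^{|S|}q^{\fr(S)}$ elements.
\item[(b)] Let $X$ be in the cell of $S$ and let $I\times J\subset\cB$ be a corner. If $I'$ is an initial segment of $I$ in the label order, then $\rk X[I',J]$ is the number of labels in $I'$ that leave $I\times J$ along a column. If $J'$ is a final segment of $J$ in the label order, then $\rk X[I,J']$ is the number of labels $\bar j$ with $j\in J'$ that leave $I\times J$ along a row.
\item[(c)] The ranks in (b) determine $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Y_{ij}=X_{ij}-\sum_{k<j}Y_{ik}\,\varepsilon_{k,j}/\varepsilon_{k,k}$, with the $\varepsilon_k$ as they stood before row $i$. Part (a) follows by induction.

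Fix a label $s$. A step with $Y_{ij}\neq0$ keeps whichever of $\xi,\varepsilon_j$ has the smaller label, and replaces the other by a combination of both with nonzero coefficients. So no step changes the span of the vectors with label at most $s$. Each $\xi$ ends as zero. After the rows in $I$ have been inserted, the $\varepsilon_j$ with label at most $s$ therefore span the same space as the rows in $I$ and the original unit vectors with label at most $s$. The projection of this space to $\FF_q^J$ has dimension equal to the number of labels at most $s$ that leave $I\times J$ along a column. If $s$ is a row label, this dimension is $\rk X[I',J]$ for $I'=\{i\in I:i\le s\}$. If $s$ is at least every row label, it is $|J\setminus J'|+\rk X[I,J']$ for $J'=\{j\in J:\bar j>s\}$. This gives (b).

The ranks thus determine which labels leave each corner along a column. They therefore determine the label leaving each position along its column, and hence $S$.
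\end{proof}

\section{Superclass Constructions}\label{sec-classes}

Let $\cP$ be an interval order. For $X\in\fkn_\cP$ define
\begin{align*}
\adj^\rL(X)&=\{(i,j):\text{column $j$ of $X[\up i,[n]]$ is not in the span of its columns $j'<_\ell j$}\},\\
\adj^\rR(X)&=\{(i,j):\text{row $i$ of $X[[n],\dn j]$ is not in the span of its rows $i'>_r i$}\},
\end{align*}
and let $\adj(X)$ be their union. The names follow \cite{Ma}.

In this section the board is $[n]\times[n]$. We scan the rows in decreasing $<_r$ order and the columns in increasing $<_\ell$ order. The row labels are listed in decreasing $<_\ell$ order and the column labels in decreasing $<_r$ order. By (\ref{P1}) the complement of $\cP$ is a board. Lemma \ref{cells}(a) then shows that $\fkn_\cP$ is the union of the cells of the diagrams $S\subset\cP$, and that the free positions of these diagrams lie in $\cP$.

For such a diagram, let $\adj(S)$ be the set of positions $(i,j)$ at which
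\begin{itemize}
\item the label arriving along the column is a row label $k$ with $i\prec k$, or
\item the label arriving along the row is a column label $\bar k$ with $k\prec j$.
\end{itemize}
Let $\aux(S)$ be the set of free positions not in $\adj(S)$.

\begin{theorem}\label{classes}
Let $\cP$ be an interval order.
\begin{enumerate}
\item[(a)] Each superclass of $U_\cP$ contains exactly one element $1+X$ such that $X$ vanishes on $\adj(X)$, and it has $q^{|\adj(X)|}$ elements.
\item[(b)] Sending $(S,Y)$ to the superclass of $1+X$, where $X\mapsto Y$ as in Lemma \ref{cells}, is a bijection
\[
\left\{(S,Y):\begin{array}{l}\text{$S\subset\cP$ is a diagram, $Y$ is nonzero on $S$}\\ \text{and zero outside $S\cup\aux(S)$}\end{array}\right\}\ \to\ \Bigl\{\text{Superclasses of $U_\cP$}\Bigr\}.
\]
The superclass indexed by $(S,Y)$ has $q^{|\adj(S)|}$ elements.
\end{enumerate}
In particular, the number of superclasses of size $q^m$ is $\sum_{|\adj(S)|=m}(q-1)^{|S|}q^{|\aux(S)|}\in\NN[q-1]$.
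\end{theorem}

\begin{remark}
If $U_\cP$ is normal in $U_n$, then a position is open exactly when no earlier position in its row or column belongs to $S$. The diagrams are then the supports of set partitions, and $\adj(S)$ and $\aux(S)$ are the sets $\adj_\cP$ and $\aux_\cP$ of \cite{Ma}. So (b) reduces to the indexing set of \cite[Theorem 4.1]{Ma}.
\end{remark}

\begin{example}
Let $\cP$ be generated by $1\prec2\prec3\prec5$ and $4\prec5$. The rows are scanned in the order $5,3,4,2,1$, and the row labels are ordered $5,3,2,4,1$. The diagram $\{(4,5)\}$ has $\aux=\{(1,5)\}$ and $\adj=\varnothing$. The set $\{(4,5),(2,5)\}$ is also a diagram, although it has two positions in one column. It has $\adj=\{(1,5)\}$ and $\aux=\varnothing$, and it indexes the $(q-1)^2$ superclasses of size $q$ through $1+se_{45}+te_{25}$ with $s,t\ne0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{classes}]
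Order the positions row by row in scanning order. This order is compatible, and $\lead(AX)=\adj^\rL(X)$ and $\lead(XA)=\adj^\rR(X)$. Suppose $(i,j)$ lies in both sets. Then there is a row vector $\eta$ supported on $\up i$ such that $v=\eta X$ has $v_j\neq0$ and $v_{j'}=0$ for $j'<_\ell j$. There is also a column vector $\zeta$ supported on $\dn j$ such that $u=X\zeta$ has $u_i\ne0$ and $u_{i'}=0$ for $i'>_r i$. By (\ref{P1}), the matrices $u\eta$ and $\zeta v$ lie in $\fkn_\cP$. Hence
\[
uv=(u\eta)X=X(\zeta v)\in H_X,
\]
and its leading position is $(i,j)$. Lemma \ref{orbits} now gives $\lead(T_X)=\adj(X)$ and proves (a).

Let $X$ lie in the cell of $S$. Apply Lemma \ref{cells}(b) with $I=\{i'>_ri\}$ and $I'=\up i$, taking $J$ to be first $\{j'<_\ell j\}$ and then $\{j'\le_\ell j\}$. It shows that $(i,j)\in\adj^\rL(X)$ exactly when the label arriving at $(i,j)$ along the column lies in $\up i$. The same argument with $J=\{j'<_\ell j\}$ and $J'=\dn j$ treats $\adj^\rR(X)$. So $\adj(X)=\adj(S)$.

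Every submatrix in Lemma \ref{cells}(b) has an upward closed set of rows and a downward closed set of columns. By Lemma \ref{cells}(c), each cell is therefore a union of orbits. By Lemma \ref{orbits}(b), the coordinates $Y_p$ with $p\in\adj(S)$ take each tuple of values exactly once on every orbit in the cell. In particular these positions are free, and each orbit has exactly one element for which they all vanish. This proves (b).
\end{proof}

The theorem shows that the size of a superclass is determined by ranks of submatrices. This property characterizes interval orders in the following sense. Write $\cP\oplus\cP$ for the ordinal sum, in which one copy of $\cP$ lies entirely below another.

\begin{proposition}\label{sharp}
A poset $\cP$ is an interval order if and only if, for every $q$, the size of the superclass of $1+X$ in $U_{\cP\oplus\cP}$ depends only on the function $(I,J)\mapsto\rk X[I,J]$.
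\end{proposition}

\begin{proof}
If $\cP$ is an interval order then so is $\cP\oplus\cP$, and Theorem \ref{classes}(a) applies. Otherwise choose mutually incomparable chains $x_1\prec y_1$ and $x_2\prec y_2$ in the lower copy, and use primes for the same elements in the upper copy. For $\delta,\epsilon\in\FF_q\setminus\{0,1\}$, let $X$ vanish outside the two blocks
\[
(X_{y_iy'_j})=D=\begin{pmatrix}1&1\\1&\delta\end{pmatrix},\qquad
(X_{x_ix'_j})=E=\begin{pmatrix}1&1\\1&\epsilon\end{pmatrix}.
\]
The ranks of the submatrices of $X$ do not depend on $\delta,\epsilon$, so neither do $\dim AX$ and $\dim XA$. The space $H_X$ consists of the matrices supported on the positions $(x_i,y_j')$ with entries of the form $s_iD_{ij}=E_{ij}t_j$. It is nonzero exactly when $\delta=\epsilon$. So $|T_X|$ takes two different values when $q\ge4$.
\end{proof}

\section{Supercharacter Constructions}\label{sec-characters}

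Let $\cP$ be an interval order. For $\lambda\in\fkn_\cP^*$ define
\begin{align*}
\coadj^\rL(\lambda)&=\{(i,j)\in\cP:\text{column $j$ of $\lambda[\dn i,\up i]$ is not in the span of its columns $j'>_r j$}\},\\
\coadj^\rR(\lambda)&=\{(i,j)\in\cP:\text{row $i$ of $\lambda[\dn j,\up j]$ is not in the span of its rows $i'<_\ell i$}\},
\end{align*}
and let $\coadj(\lambda)$ be their union. Order the positions by rows in increasing $<_\ell$ order, and within a row in decreasing $<_r$ order. This order is compatible, and the two sets above are $\lead(A\lambda)$ and $\lead(\lambda A)$. In particular $\chi^\lambda(1)=q^{|\coadj^\rL(\lambda)|}$.

The proof of Theorem \ref{classes} does not dualize in general, because entries outside $\cP$ are deleted. To describe the obstruction, define a \emph{copy of $\cW$} in $\cP$ to be a tuple $(w_1,w_2,w_3,w_4,x,y)$ with
\[
w_1\prec w_2\prec w_3\prec w_4,\qquad x\prec w_3,\qquad w_2\prec y,\qquad w_1\not\prec x,\quad x\not\prec y,\quad y\not\prec w_4 .
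\]
These conditions force $x$ to be incomparable to $w_1,w_2,y$, and $y$ to be incomparable to $w_3,w_4$. So they describe one induced subposet $\cW$ with six elements. We call $\cP$ \emph{untangled} if, in every copy of $\cW$, the element $x$ is minimal in $\cP$ and the element $y$ is maximal in $\cP$.

\begin{theorem}\label{normalform}
For an interval order $\cP$ and any $q$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cP$ is untangled.
\item[(b)] Each supercharacter equals $\chi^\lambda$ for exactly one $\lambda$ that vanishes on $\coadj(\lambda)$.
\item[(c)] $\langle\chi^\lambda,\chi^\lambda\rangle=q^{|\coadj^\rL(\lambda)\cap\coadj^\rR(\lambda)|}$ for all $\lambda\in\fkn_\cP^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
The following interval orders contain no copy of $\cW$ at all.
\begin{itemize}
\item The normal posets of \cite{Ma}, since a copy would have $x<_\ell w_2$ and $w_2<_r x$.
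\item The posets of \cite{TV}, which consist of a chain and one further element.
\item The column closed and row closed posets of \cite{GD1,GD2}, in which the nonminimal or the nonmaximal elements form a chain.
\item All interval orders without a four-element chain. For these the intersection in (c) is empty, so the theorem classifies the irreducible characters of $U_\cP$.
\end{itemize}
\end{remark}

\begin{example}
Let $\cP$ be generated by $1\prec2\prec3\prec5\prec6$ and $4\prec5$. For $\lambda=e_{15}^*+e_{26}^*$, the intersection in (c) is $\{(2,5)\}$, so $\chi^\lambda$ has norm $q$. Adding $e_{46}^*$ to $\lambda$ replaces $(2,5)$ by $(4,5)$ in $\coadj^\rR$. The resulting supercharacter is irreducible.
\end{example}

\begin{proof}[Proof of Theorem \ref{normalform}]
By Lemma \ref{orbits}(c), each of (b) and (c) says that $\lead(H_\lambda)=\coadj^\rL(\lambda)\cap\coadj^\rR(\lambda)$ for all $\lambda$. We will use the symmetry that reverses $\cP$ and transposes matrices. It exchanges $A\lambda$ with $\lambda A$, and $x$ with $y$.

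Assume (a), and let $(i,j)$ lie in the intersection. There is a combination $v$ of the rows of $\lambda$ indexed by $\dn i$ such that $v_j\ne0$ and $v_{j'}=0$ whenever $i\prec j'$ and $j'>_rj$. There is also a combination $u$ of the columns indexed by $\up j$ such that $u_i\neq0$ and $u_{i'}=0$ whenever $i'\prec j$ and $i'<_\ell i$. In particular $i$ is not minimal and $j$ is not maximal. Define $\mu\in\fkn_\cP^*$ by
\[
\mu_{i'j'}=\begin{cases}u_{i'}v_{j'}&\text{if $i'\prec j'$, $i'\ge_\ell i$ and $j'\le_r j$,}\\0&\text{otherwise.}\end{cases}
\]
Its leading position is $(i,j)$, so it suffices to show that $\mu\in H_\lambda$.

Fix $i'\ge_\ell i$. We claim that $v_{j'}=0$ whenever $i'\prec j'$ and $j'>_rj$. If not, then $i\not\prec j'$ by the choice of $v$. By (\ref{P1}) this gives $i'<_r i$ and $j'<_\ell j$. By (\ref{P2}) we have $i'\prec j$, and there exist $w_1\in\dn i'\setminus\dn i$ and $w_4\in\up j\setminus\up j'$. Then $(w_1,i',j,w_4,i,j')$ is a copy of $\cW$ in which $x=i$ is not minimal, a contradiction.

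By the claim, row $i'$ of $\mu$ is $u_{i'}$ times the restriction of $v$ to $\up i'$. Since $\dn i\subset\dn i'$, this lies in the row space of $\lambda[\dn i',\up i']$. Hence $\mu\in A\lambda$, and by symmetry $\mu\in\lambda A$.

Conversely, suppose (a) fails. By symmetry we may take a copy of $\cW$ and an element $z\prec x$. Since $w_1\in\dn w_2\setminus\dn x$, we have $x<_\ell w_2$ and $z\prec w_2$. Put
\[
\lambda=e^*_{zw_3}+e^*_{zy}+e^*_{xw_4}+e^*_{w_2w_4}.
\]
The only nonzero entry of $\lambda[\dn x,\up x]$ is at $(z,w_3)$, so $(x,w_3)\in\coadj^\rL(\lambda)$. The nonzero entries of $\lambda[\dn w_3,\up w_3]$ are at $(x,w_4)$ and $(w_2,w_4)$, so $(x,w_3)\in\coadj^\rR(\lambda)$. However, for $\mu\in H_\lambda$ the conditions on column $w_3$, row $w_2$ and column $y$ give in turn
\[
\mu_{xw_3}=\mu_{w_2w_3}=\mu_{w_2y}=0 .
\]
So $(x,w_3)\notin\lead(H_\lambda)$.
\end{proof}

To pass to diagrams, we reverse all four orders used in Section \ref{sec-classes}. Thus we scan the rows in increasing $<_r$ order and the columns in decreasing $<_\ell$ order. The row labels are listed in increasing $<_\ell$ order and the column labels in increasing $<_r$ order. Now $\cP$ itself is a board, and each $\dn k\times\up k$ is a corner. For a diagram $S$ on this board, put
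\begin{align*}
\coadj^\rL(S)&=\{(i,j)\in\cP:\text{the label $\bar j$ leaves $\dn i\times\up i$ along a row}\},\\
\coadj^\rR(S)&=\{(i,j)\in\cP:\text{the label $i$ leaves $\dn j\times\up j$ along a column}\},
\end{align*}
and let $\coadj(S)$ be their union.

\begin{theorem}\label{characters}
If $\cP$ is an untangled interval order, there is a bijection
\[
\Bigl\{\text{Supercharacters of $U_\cP$}\Bigr\}\ \to\ \Bigl\{(S,\sigma,\eta):\text{$S$ a diagram, }\sigma\in(\FF_q^\times)^S,\ \eta\in\FF_q^{\,\fr(S)-|\coadj(S)|}\Bigr\}.
\]
The supercharacter sent to $(S,\sigma,\eta)$ has degree $q^{|\coadj^\rL(S)|}$ and norm $q^{|\coadj^\rL(S)\cap\coadj^\rR(S)|}$.
\end{theorem}

For normal $\cP$, the diagrams are again the supports of set partitions, and we recover the indexing set and the formulas of \cite[Theorem 5.1]{Ma}.

\begin{proof}
For $\lambda$ in the cell of $S$, Lemma \ref{cells}(b) gives $\coadj^\rL(\lambda)=\coadj^\rL(S)$ and $\coadj^\rR(\lambda)=\coadj^\rR(S)$. The ranks in that lemma are constant on orbits, so the cell is a union of orbits. By Theorem \ref{normalform}, each of them has size $q^{|\coadj(S)|}$ and gives a supercharacter with the stated degree and norm.

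Now order the positions row by row in scanning order, which is also compatible, and let $L=\lead(T_\lambda)$ for this order. By Lemma \ref{orbits}(b), $L$ consists of $|\coadj(S)|$ free positions, and the orbit has a unique element whose coordinates $Y$ vanish on $L$. Let $\sigma$ be the restriction of this $Y$ to $S$, and let $\eta$ list in order its values at the free positions outside $L$. Membership in $L$ depends only on earlier entries, so $(S,\sigma,\eta)$ determines $Y$ one position at a time. The map is therefore injective. The cell contains $(q-1)^{|S|}q^{\fr(S)-|\coadj(S)|}$ orbits, so the map is bijective.
\end{proof}

\section{Supercharacters of Arbitrary Interval Orders}\label{sec-general}

We now drop the assumption that $\cP$ is untangled. Let $N_\cP(d,e)$ be the number of supercharacters of $U_\cP$ with degree $q^d$ and norm $q^e$, regarded as a function of the prime power $q$.

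\begin{theorem}\label{degrees}
For every interval order $\cP$ and every $d$, the number $\sum_eN_\cP(d,e)$ of supercharacters of degree $q^d$ lies in $\NN[q-1]$.
\end{theorem}

The individual terms behave very differently. Functions of $q$, identified when they agree for all large $q$, form a vector space over $\QQ(q)$. Let $\cV$ be the subspace spanned by all $N_\cP(d,e)$ with $\cP$ an interval order. A \emph{configuration} is a finite set of points with a family of subsets, called lines, such that each line has at least two points and any two points lie on exactly one line. A \emph{realization} is an injection into $\mathbb{P}^2(\FF_q)$ under which three points become collinear exactly when they lie on a common line.

\begin{theorem}\label{universal}
The number of realizations of any configuration belongs to $\cV$. In particular, there are an interval order $\cP$ and integers $d,e$ for which $N_\cP(d,e)$ is not a polynomial in $q$.
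\end{theorem}

\begin{remark}
Theorem \ref{characters} therefore cannot hold for all interval orders with any finite set of diagrams that is independent of $q$. Reducing a counting problem to realizations of matroids in this way is an idea of Belkale and Brosnan \cite{BB}. The examples of \cite{HP} do not give Theorem \ref{universal}: their total number of supercharacters is not a polynomial, so by Theorem \ref{classes} they are not interval orders.
\end{remark}

Both proofs start from a description of $H_\lambda$ by quiver representations.

\subsection{Framed Modules}

Represent $\cP$ by intervals $[a_i,b_i]\subset[1,K]$ with integer endpoints, allowing $a_i=b_i$. A \emph{module} $M$ is a sequence of finite-dimensional spaces $M_t$, zero unless $1<t<K$, with linear maps $M_t\to M_{t+1}$. Write $\pi_{s,t}$, or just $\pi$, for the composite $M_s\to M_t$, and put $\rho_{st}(M)=\rk\pi_{s,t}$ for $s\le t$.

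By Gabriel's theorem in type $A$ \cite{Ga}, $M$ is a direct sum of interval modules, and the numbers $\rho_{st}(M)$ determine it up to isomorphism. We record the summands as a multiset $\Gamma$ of open intervals $\beta=(\beta^-,\beta^+)$, called \emph{bars}. Then $M_t$ has a basis indexed by the bars containing $t$. A multiset of bars defines a module for every $q$, and $|\Aut M|$ is a polynomial in $q$.

A \emph{framing} of $M$ is a choice of $v_i\in M_{b_i+1}$ and $u_i\in M_{a_i-1}^*$ for each $i\in[n]$ such that, for every $t$,
\begin{itemize}
\item the vectors $\pi v_i$ with $b_i<t$ span $M_t$, and
\item the functionals $u_j\pi$ with $a_j>t$ span $M_t^*$.
\end{itemize}
Equivalently, for every $s$, the $v_i$ with $b_i=s$ have full rank on the coordinates $\beta$ with $\beta^-=s$, and the $u_j$ with $a_j=s$ have full rank on the coordinates $\beta$ with $\beta^+=s$. We regard $v_i$ as a column vector and $u_i$ as a row vector indexed by $\Gamma$.

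Let $\cE$ be the space of $\Gamma\times\Gamma$ matrices $c$ with $c_{\gamma\beta}=0$ unless $\gamma^-<\beta^-<\gamma^+<\beta^+$. We say that $c\in\cE$ \emph{fits} a framing if, for all $i$,
\begin{equation}\label{fit}
(cv_i)_\gamma=0\ \text{ when }a_i\le\gamma^-<b_i<\gamma^+,\qquad
(u_ic)_\beta=0\ \text{ when }\beta^-<a_i<\beta^+\le b_i .
\end{equation}
Let $Z_k(M)$ be the number of ways to choose a framing and a $k$-tuple of matrices that fit it.

The \emph{type} of $\lambda\in\fkn_\cP^*$ is the module in which $M_t$ is the row space of $\lambda[\{i:b_i<t\},\{j:a_j>t\}]$ and the maps delete coordinates. The numbers $\rho_{st}$ are ranks that are constant on orbits, so we may also speak of the type of $\chi^\lambda$. Let $\tau$ be the number of pairs $(i,j)$ with $a_j=b_i+1$.

\begin{lemma}\label{moments}
The supercharacters of type $M$ have degree $q^d$ with $d=\sum_i\rho_{a_ib_i}(M)$, and
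\[
\sum_{\chi\text{ of type }M}q^{2d}\langle\chi,\chi\rangle^{k-1}=\frac{q^\tau Z_k(M)}{|\Aut M|}.
\]
\end{lemma}

\begin{proof}
The row space of $\lambda[\dn i,\up i]$ is the image of $\pi_{a_i,b_i}$, which gives the degree. Each orbit has $q^{2d}/\langle\chi,\chi\rangle$ elements, so the left side is the sum of $|H_\lambda|^k$ over all $\lambda$ of type $M$.

The rows of $\lambda$ and the coordinate functions form a framing of its type, with $\lambda_{ij}=u_j(\pi v_i)$ whenever $b_i+1<a_j$. Conversely, this formula turns any framing of $M$ into such a set of entries. Two framings give the same entries exactly when they differ by an automorphism of $M$, and $\Aut M$ acts freely on framings. The remaining $\tau$ entries are arbitrary. It remains to identify $H_\lambda$ with the set of $c\in\cE$ that fit the framing.

Let $\mu\in H_\lambda$, and consider its submatrix with rows $\{b_i\le t\}$ and columns $\{a_j>t\}$. The rows of this submatrix lie in $M_t$. Its columns lie in the column space of $\lambda[\{b_i\le t\},\{a_j>t+1\}]$, whose rows are the vectors $\pi v_i\in M_{t+1}$. So there is a unique linear map $c_t:M_{t+1}\to M_t$ with
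\[
\mu_{ij}=u_j(\pi c_t\pi v_i)\qquad\text{for }b_i\le t<a_j .
\]
Testing against the framing shows that $\pi c_t=c_{t+1}\pi$. Conversely, any family $(c_t)$ with this property defines a functional $\mu$ by the same formula, and is determined by it. Computing on one pair of bars at a time identifies these families with the matrices in $\cE$.

Row $i$ of $\mu$ is $c_{b_i}v_i$, so $\mu\in A\lambda$ exactly when each $c_{b_i}v_i$ lies in the image of $\pi_{a_i,b_i}$. Dually, $\mu\in\lambda A$ exactly when each $u_ic_{a_i-1}$ vanishes on the kernel of $\pi_{a_i,b_i}$. These are the conditions (\ref{fit}).
\end{proof}

\subsection{Counting by Degree}

\begin{proof}[Proof of Theorem \ref{degrees}]
Choose intervals whose $2n$ endpoints are distinct even integers, so that $\tau=0$. If $M$ has a framing, then its bars have distinct left ends $\beta^-=b_{i(\beta)}$ and distinct right ends $\beta^+=a_{j(\beta)}$. There are finitely many such $M$, independently of $q$. It suffices to show for each of them that the number $N_M$ of supercharacters of type $M$ lies in $\NN[q-1]$.

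The framing condition says that the coordinates $z_\beta=v_{i(\beta),\beta}$ and $z'_\beta=u_{j(\beta),\beta}$ are nonzero. The endomorphisms of $M$ are the sums of a diagonal matrix and an element of $\cE$, so $|\Aut M|=(q-1)^{|\Gamma|}|\cE|$. Let $\cE'$ be the algebra of matrices with $c_{\gamma\beta}=0$ unless $\gamma^-<\beta^-$ and $\gamma^+<\beta^+$. The additional entries, which have $\gamma^+<\beta^-$, do not occur in (\ref{fit}). So by Lemma \ref{moments},
\[
N_M=\frac{\#\{\text{pairs of a framing and a matrix $c\in\cE'$ satisfying (\ref{fit})}\}}{q^{2d}(q-1)^{|\Gamma|}|\cE'|}.
\]

\emph{Step 1: a character sum.} Let $\cF$ be the space of matrices $(f_{i\gamma})$ supported on $a_i<\gamma^-<b_i<\gamma^+$, and write $f_i$ for row $i$. Let $\cG$ be the space of matrices $(g_{\beta j})$ supported on $\beta^-<a_j<\beta^+<b_j$, and write $g_j$ for column $j$. The indicator function of (\ref{fit}) is the average of
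\[
\theta\Bigl(\sum_if_icv_i+\sum_ju_jcg_j\Bigr)
\]
over $\cF\times\cG$. Sum this over the coordinates of the framing other than $z$ and $z'$. A bar containing $b_i$ either contains $[a_i,b_i]$ or indexes an entry of $f_i$, and likewise for $a_j$ and $g_j$. So there are $2d+\dim\cF+\dim\cG$ such coordinates, and the powers of $q$ cancel. The surviving matrices $c$ form the space
\[
\cC(f,g)=\{c\in\cE':(fc)_{i\beta}=0\text{ if }\beta^-<b_i,\ \text{ and }(cg)_{\gamma j}=0\text{ if }\gamma^+>a_j\}.
\]
(The equations with $\beta^+<b_i$ or $\gamma^->a_j$ hold automatically.) Summing next over $c$ gives
\begin{equation}\label{NM}
N_M=\sum_{(f,g)\in\cF\times\cG}\frac{|\cC(f,g)|}{|\cE'|}\cdot\frac{\kappa(f,g)}{(q-1)^{|\Gamma|}},
\end{equation}
where $\kappa(f,g)$ is the number of $z,z'\in(\FF_q^\times)^\Gamma$ for which the linear form
\[
\phi(c)=\sum_\beta\bigl(z_\beta(fc)_{i(\beta),\beta}+z'_\beta(cg)_{\beta,j(\beta)}\bigr)
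\]
vanishes on $\cC(f,g)$.

\emph{Step 2: a basis of $\cC(f,g)$.} Define spaces of column vectors and of row vectors by
\begin{align*}
\Phi_s&=\{x\text{ supported on }\{\gamma:\gamma^-<s\}:f_ix=0\text{ whenever }b_i>s\},\\
\Psi_t&=\{y\text{ supported on }\{\beta:\beta^+>t\}:yg_j=0\text{ whenever }a_j<t\}.
\end{align*}
The $\Phi_s$ increase with $s$ and the $\Psi_t$ decrease with $t$. The space $\cC(f,g)$ consists of all matrices with each column $\beta$ in $\Phi_{\beta^-}$ and each row $\gamma$ in $\Psi_{\gamma^+}$.

By Gaussian elimination there is a basis $(x_\gamma)$ such that each $\Phi_s$ is spanned by a subset of it, and $x_\gamma$ is the unit vector $e_\gamma$ plus a combination of unit vectors with smaller right end. Likewise there is a basis $(y_\beta)$ such that each $\Psi_t$ is spanned by a subset of it, and $y_\beta$ is $e_\beta^T$ plus a combination of unit vectors with larger left end.

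Write a matrix as $c=\sum_\beta m_\beta y_\beta$. Column $\beta$ of $c$ is $m_\beta$ plus a combination of the $m_{\beta'}$ with smaller left end. So the column conditions hold exactly when $m_\beta\in\Phi_{\beta^-}$ for all $\beta$. The row conditions are symmetric. Hence $\cC(f,g)$ has the basis
\[
\{x_\gamma y_\beta:x_\gamma\in\Phi_{\beta^-}\text{ and }y_\beta\in\Psi_{\gamma^+}\}.
\]
For such a basis element, $f_ix_\gamma=0$ when $b_i>\beta^-$ and $y_\beta g_j=0$ when $a_j<\gamma^+$. Triangularity then gives
\[
\phi(x_\gamma y_\beta)=z_\beta\,(f_{i(\beta)}x_\gamma)+z'_\gamma\,(y_\beta g_{j(\gamma)}).
\]
We have $\Phi_{\beta^--1}=\Phi_{\beta^-}\cap\ker f_{i(\beta)}$. So the coefficient of $z_\beta$ is nonzero exactly when $x_\gamma\notin\Phi_{\beta^--1}$, which happens for at most one $\gamma$ given $\beta$. Similarly, the coefficient of $z'_\gamma$ is nonzero exactly when $y_\beta\notin\Psi_{\gamma^++1}$, which happens for at most one $\beta$ given $\gamma$.

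If some basis element has exactly one nonzero coefficient, then $\kappa=0$. Otherwise the nontrivial equations involve disjoint pairs of variables, and $\kappa=(q-1)^{2|\Gamma|-m}$, where $m\le|\Gamma|$ is their number. Thus $\dim\cC(f,g)$ and $\kappa(f,g)$ depend only on which $x_\gamma$ lie in which $\Phi_s$, and which $y_\beta$ lie in which $\Psi_t$.

\emph{Step 3: cells.} Regard $f$ as a matrix on the board $\{(i,\gamma):\gamma^-<b_i\}$. Scan the rows by decreasing $b_i$ and the columns by increasing $\gamma^-$. Order the row labels by decreasing $a_i$ and the column labels by decreasing $\gamma^+$. By Lemma \ref{cells}(b), the cell of $f$ determines the ranks of all the submatrices
\[
f[\{a_i>s\},\{\gamma^-<s\}]\qquad\text{and}\qquad f[\{b_i>s\},\{\gamma^-<s,\ \gamma^+<t\}].
\]
The space $\cF$ is defined by the vanishing of the first of these and of the second with $t=s$, for all odd $s$. So $\cF$ is a union of cells. The second family of ranks gives the dimension of the intersection of $\Phi_s$ with the span of $\{e_\gamma:\gamma^+<t\}$, and so determines which $x_\gamma$ lie in $\Phi_s$. The symmetric statements hold for $\cG$ on the board $\{(\beta,j):\beta^+>a_j\}$. Hence the summand in (\ref{NM}) is constant on each product of two cells.

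An element $h\in1+\cE'$ acts by $(f,g)\mapsto(fh^{-1},hg)$, with entries outside the boards deleted. This action preserves the ranks in Lemma \ref{cells}(b), so it preserves each product of cells. The stabilizer of $(f,g)$ is $1+\cC(f,g)$. The sum of $|\cC(f,g)|/|\cE'|$ over a product of cells is therefore a number of orbits, and so is an integer. By Lemma \ref{cells}(a) it has the form $(q-1)^aq^b$, with $a\ge0$ and $b$ independent of $q$. Thus $b\ge0$. Each product of cells contributes either $0$ or $(q-1)^{a+|\Gamma|-m}q^b$ to (\ref{NM}), so $N_M\in\NN[q-1]$.
\end{proof}

\subsection{Counting by Degree and Norm}

We first show that degrees alone can isolate any type.

\begin{lemma}\label{isolate}
For any family of integer intervals in $[1,K]$ and any module $M$, we have $Z_3(M)\in\cV$.
\end{lemma}

\begin{proof}
Number the integer intervals in $[1,K]$ as $1,\dots,r$, and write $\rho_1,\dots,\rho_r$ for the corresponding ranks $\rho_{ab}$. For $\bm\in\NN^r$, let $Z(\bm)$ be the value of $Z_3(M)$ for the family with $m_h$ copies of the $h$th interval.

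The framing conditions and (\ref{fit}) depend only on the span of the $v_i$ and the span of the $u_i$ over the copies of each interval. The number of $m$-tuples spanning a given space of dimension $k$ is $\prod_{l<k}(q^m-q^l)$. So for fixed $q$, $Z(\bm)$ is a polynomial in $q^{m_1},\dots,q^{m_r}$ of degree at most $\Delta=2\sum_t\dim M_t$ in each variable. By Lagrange interpolation, every $Z(\bm)$ is a $\QQ(q)$-linear combination of the values of $Z$ on any grid $\bm^0+\{0,\dots,\Delta\}^r$.

Take $m^0_h=B^{r+1}+B^h$ for a large integer $B$, and let $\bm$ lie in the grid. Suppose a module $M'$ satisfies $\sum m_h\rho_h(M')=\sum m_h\rho_h(M)=d$. All $m_h$ lie in $[B^{r+1},2B^{r+1}]$, so the differences $\delta_h=\rho_h(M')-\rho_h(M)$ are bounded independently of $B$. The equation $\sum m_h\delta_h=0$ is then an expansion of zero in powers of $B$ with bounded coefficients, and the coefficient of $B^h$ is $\delta_h$. For large $B$ this forces $M'\cong M$.

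So for the poset $\cP$ given by $\bm$, the supercharacters of degree $q^d$ are exactly those of type $M$. By Lemma \ref{moments},
\[
Z(\bm)=q^{-\tau}|\Aut M|\sum_eq^{2d+2e}N_\cP(d,e)\in\cV.\qedhere
\]
\end{proof}

\begin{lemma}\label{arrays}
Fix $p,p'\ge1$. The number of $p\times p'$ arrays of vectors in $\FF_q^3$ in which each row and each column spans a space of prescribed dimension belongs to $\cV$.
\end{lemma}

\begin{proof}
Put $N=\max(p,p')$ and $K=5N$. Let $M$ have the bars
\[
\gamma_i=(N+1-i,\ 3N+i)\quad(1\le i\le p),\qquad\beta_j=(2N+1-j,\ 4N+j)\quad(1\le j\le p').
\]
The $\gamma_i$ are nested, the $\beta_j$ are nested, and $\gamma_i^-<\beta_j^-<\gamma_i^+<\beta_j^+$ for all $i,j$. So $\cE$ is the space of all $p\times p'$ matrices $(c_{\gamma_i\beta_j})$, and a triple of such matrices is an array as in the statement. Let $r_i$ and $r'_j$ be the dimensions spanned by its row $i$ and its column $j$.

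Let the family of intervals consist of
\begin{itemize}
\item one interval $[t,t]$ for each endpoint $t$ of a bar,
\item $m_i$ copies of $[\gamma_i^-,\gamma_i^+-1]$ for each $i$, and
\item $m'_j$ copies of $[\beta_j^-+1,\beta_j^+]$ for each $j$.
\end{itemize}
The framing conditions involve only intervals of the first kind, and (\ref{fit}) is vacuous for those. For a copy of $[\gamma_i^-,\gamma_i^+-1]$, the vector $v$ has a coordinate at every $\beta_j$, and (\ref{fit}) says only that $(cv)_{\gamma_i}=0$. The proportion of $v$ satisfying this for all three matrices is $q^{-r_i}$. For a copy of $[\beta_j^-+1,\beta_j^+]$, the vector $u$ has a coordinate at every $\gamma_i$, and (\ref{fit}) says only that $(uc)_{\beta_j}=0$. Here the proportion is $q^{-r'_j}$. Therefore $Z_3(M)$ is a nonzero polynomial in $q$ times
\[
\sum_{\text{arrays}}q^{-\sum_im_ir_i-\sum_jm'_jr'_j}.
\]
By Lemma \ref{isolate}, this sum lies in $\cV$. Letting each $m_i$ and $m'_j$ range over $\{0,1,2,3\}$ and inverting a Vandermonde matrix proves the lemma.
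\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Suppose the configuration has $k$ points, and put $p=2^k-1$. Let $\mathbf x=(x_1,\dots,x_p)$ be a tuple of points of $\mathbb P^2(\FF_q)$, viewed as one-dimensional subspaces of $\FF_q^3$. For $s=1,2$, let $F_s(\mathbf x)$ count the tuples in $x_1\times\dots\times x_p$ that span a space of dimension at most $s$.

The sum $\sum_{\mathbf x}F_1(\mathbf x)^{n_1}F_2(\mathbf x)^{n_2}$ is a weighted count of $p\times(n_1+n_2)$ arrays. In these arrays the rows and the first $n_1$ columns span dimension at most one, and the other columns span dimension at most two. Each zero row has weight $q^2+q+1$. By Lemma \ref{arrays}, the sum lies in $\cV$. (If $n_1=n_2=0$ it is a polynomial, and $\cV$ contains the constants.)

Let $w(z)$ be the number of times the point $z$ occurs in $\mathbf x$, and put $w(L)=\sum_{z\in L}w(z)$ for a line $L$. Then
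\[
F_1=1+\sum_z(q^{w(z)}-1),\qquad F_2=F_1+\sum_L\Bigl(q^{w(L)}-1-\sum_{z\in L}(q^{w(z)}-1)\Bigr),
\]
where $L$ runs over the lines through at least two distinct points of $\mathbf x$. These formulas attach to $\mathbf x$ a pair of polynomials from a finite list that does not depend on $q$. Given one pair in the list, choose a polynomial in two variables over $\QQ(q)$ that equals $1$ at that pair and $0$ at the others. Summing it over $\mathbf x$ shows that the number of tuples with the given pair lies in $\cV$.

The polynomial $F_1$ determines the multiset of nonzero multiplicities $w(z)$. Suppose these are $1,2,4,\dots,2^{k-1}$, and identify the $k$ distinct points of $\mathbf x$ with the points of the configuration by their multiplicities. The exponents in $F_2$ other than $0$ and the powers of two are the numbers $w(L)$, and their binary expansions say which points lie on each $L$. Conversely, these incidences determine $F_2$. So for a suitable pair, the number of tuples is a multinomial coefficient times the number of realizations. This proves the first assertion.

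The Fano plane has a realization exactly when $q$ is even. Its number of realizations therefore does not agree with any rational function for all large $q$, and so the functions spanning $\cV$ cannot all be polynomials.
\end{proof}

\end{document}
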